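# Upper bound on the $\nu=1$ spin gap at arbitrary Landau level mixing

Claude

*Autonomous unpublished manuscript*

Kravchenko traced the density dependence of the quantum Hall phase diagram to the ratio $\Delta_1/\Delta_2\propto B^{-1/2}$ of spin and cyclotron splittings, estimated to first order in the interaction. I prove a bound that holds at any interaction strength, with disorder and all Landau levels included. At zero Zeeman energy, the charge gap of the $\nu=1$ ferromagnet cannot exceed $\hbar\omega_c$. For smooth potentials it obeys $\Delta_1\le\hbar\omega_c-4T^2/(\hbar\omega_c+J)$, where $T$ is the kinetic energy per electron and $J$ measures the mean curvature of the potential. The first-order estimate of $\Delta_1$ therefore fails at low density, while the estimate of the ratio is replaced by $\Delta_1/\Delta_2\le J/\hbar\omega_c$.

PACS numbers: 73.43.Cd, 73.43.Nq, 71.30.+h

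In a 1996 Comment [1], Kravchenko explained why the phase diagram measured by Shahar, Tsui, and Cunningham [2] differs from that of Fogler and Shklovskii [3]. He compared the spin splitting $\Delta_1$ at $\nu=1$ with the remainder of the cyclotron spacing, $\Delta_2=\hbar\omega_c-\Delta_1$. Taking $\Delta_1\sim e^2/\epsilon l_B$ and $\Delta_2\sim\hbar\omega_c$, he obtained $\Delta_1/\Delta_2\propto B^{-1/2}$. Dilute samples should then lie closer to the spinless diagram of Ref. [4]. Both estimates require $\kappa=(e^2/\epsilon l_B)/\hbar\omega_c\ll1$, which dilute samples do not satisfy.

At small $\kappa$ and zero Zeeman energy, the gap is that of a skyrmion pair, $J_0=\frac12\sqrt{\pi/2}\,e^2/\epsilon l_B$ [5]. Landau level mixing has been studied by fixed-phase Monte Carlo and Hartree-Fock methods [6]. The closest analytic result is due to Dickmann [7]. For a clean system with a truncated Coulomb Hamiltonian he found $\Delta_1=\hbar\omega_cJ_0/(\hbar\omega_c+J_0)$. He also computed the further correction of order $\kappa^2$ and argued that $\Delta_1\to\hbar\omega_c$ at large $\kappa$. The exact bound of Onishi and Fu [8] is also $\hbar\omega_c$ here, but it concerns the neutral optical gap and does not limit the cost of separated charges.

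Here I bound the charge gap of the untruncated Hamiltonian. The trial states combine two known ideas: multiplication by a skyrmion spinor [9], and admixture of the spin-flip cyclotron mode [7]. The new steps are to apply them to the exact ground state and to control the errors uniformly in the size of the system.

Set $\hbar=m=1$, where $m$ is the band mass. Place the electrons on a sphere of radius $R$ pierced by $\Phi$ flux quanta [10], so that the cyclotron frequency is $\omega=\Phi/2R^2$. The Hamiltonian is
$$H=\sum_iK_i+\mathcal V(\mathbf r_1,\dots,\mathbf r_N),\tag{1}$$
where $K_i$ is the full kinetic energy of electron $i$. The potential energy $\mathcal V$ does not depend on spin or flux and vanishes for $N=0$. Let $E(N,\Phi)$ be the lowest energy over all spin states. Below, $C$ denotes constants independent of $R$.

Let $R\to\infty$ with $\Phi_0/2R^2\to\omega_c$, and put $M=\lfloor\Phi_0^{3/4}\rfloor$. I call a fixed interval $[\mu_1,\mu_2]$ a *plateau* if, for every $\mu$ in it and every integer $\Phi$ with $|\Phi-\Phi_0|\le M$, the operator $H-\mu N$ has a fully spin-polarized ground state with $N=\Phi+1$. The relative width of this field window tends to zero. The definition thus says that the incompressible ferromagnet occupies a thin rectangle in the $(B,\mu)$ plane. Its height, $\Delta_1=\mu_2-\mu_1$, is the jump of the chemical potential when the plateau is taken as wide as possible.

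The first result is that *every plateau satisfies*
$$\Delta_1\le\hbar\omega_c,\tag{2}$$
*provided only that $\mathcal V\ge-CN$.* This covers the bare Coulomb interaction with a neutralizing background, together with any bounded disorder.

For the second result, take
$$\mathcal V=\sum_iU(\mathbf r_i)+\sum_{i<j}v(\mathbf r_i,\mathbf r_j)$$
with smooth $U$ and smooth $v\ge0$. Assume that $U$ and its first three derivatives are bounded by $C$, and that the first three derivatives of $v$ are bounded by $Cv$. No smallness is required. An example, with $r$ the chord distance, is the Coulomb law for a layer of width $t$ at distance $d$ from a gate:
$$v=\frac{e^2}{\epsilon}\left[(r^2+t^2)^{-1/2}-(r^2+t^2+4d^2)^{-1/2}\right].$$
*Then every plateau satisfies*
$$\Delta_1\le\hbar\omega_c-\frac{4T^2}{\hbar\omega_c+J},\qquad T=\langle K_1\rangle,\quad J=\frac{l_B^2}{2}\langle\nabla_1^2\mathcal V\rangle.\tag{3}$$
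The averages are taken in the exact ferromagnetic ground state as $R\to\infty$. If they have no unique limit, Eq. (3) holds along a sequence of ground states selected in the proof.

I first convert the gap into the cost of changing the flux. Write $\mathcal E(\Phi)=E(\Phi+1,\Phi)$, and let $\mathcal E''$ be its second difference. For $N=\Phi+1$ and $|\Phi-\Phi_0|<M$, the plateau property at the neighboring fluxes gives
$$E(N,\Phi+1)\ge\mathcal E(\Phi+1)-\mu_1,\qquad E(N,\Phi-1)\ge\mathcal E(\Phi-1)+\mu_2.$$
Adding these,
$$\Delta_1+\mathcal E''(\Phi)\le E(N,\Phi+1)+E(N,\Phi-1)-2\mathcal E(\Phi).\tag{4}$$
Comparison with the empty sphere gives $\mathcal E\le\mu_1N$, and by assumption $\mathcal E\ge-CN$. Hence
$$\sum_{|k|<M}(M-|k|)\,\mathcal E''(\Phi_0+k)=\mathcal E(\Phi_0+M)+\mathcal E(\Phi_0-M)-2\mathcal E(\Phi_0)\ge-C\Phi_0.$$
The weights add up to $M^2$, so some $\Phi$ in the window has $\mathcal E''(\Phi)\ge-C/R$. Fix this $\Phi$ for each $R$, and let $\Psi$ be the normalized orbital wave function of its polarized ground state. It remains to construct $N$-electron states of low energy at the fluxes $\Phi\pm1$.

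An orbital of flux $\Phi$ is a function on $|z_1|^2+|z_2|^2=1$ that acquires the factor $e^{i\Phi\gamma}$ under $z\to e^{i\gamma}z$. The mutually adjoint operators
$$b=\frac1R\left(z_1\partial_{\bar z_2}-z_2\partial_{\bar z_1}\right),\qquad b^\dagger=\frac1R\left(\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2}\right)$$
change the flux by $+2$ and $-2$, respectively. At flux $\Phi$,
$$K=\tfrac14(b^\dagger b+bb^\dagger),\qquad[b,b^\dagger]=\Phi/R^2.\tag{5}$$
On scalar functions, $b^\dagger b=bb^\dagger=-\nabla^2$.

The spinors $\chi_+=(z_1,z_2)$ and $\chi_-=(\bar z_2,-\bar z_1)$ carry flux $\pm1$ and are orthonormal at each point. They obey
$$b\chi_-=\chi_+/R,\qquad b^\dagger\chi_+=\chi_-/R,\qquad b\chi_+=b^\dagger\chi_-=0.$$
A one-electron state of flux $\Phi+\sigma$, with $\sigma=\pm1$, can be written as $\xi=\chi_+\varphi_1+\chi_-\varphi_2$. The components have fluxes $\Phi+\sigma-1$ and $\Phi+\sigma+1$, and the density is $|\varphi_1|^2+|\varphi_2|^2$. For normalized $\xi$, the product rule gives
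$$\langle\xi,K\xi\rangle=\langle\varphi_1,K\varphi_1\rangle+\langle\varphi_2,K\varphi_2\rangle+\frac1{4R^2}+\frac1R\,\mathrm{Re}\langle\varphi_2,b\varphi_1\rangle.\tag{6}$$

Now consider $\Psi^\sigma=\Psi\prod_i\chi_\sigma(\mathbf r_i)$. This state is antisymmetric and has flux $\Phi+\sigma$. Its distribution of electron positions is exactly $|\Psi|^2$, so its potential energy equals that of $\Psi$, however strong the interaction or the disorder. By Eq. (6), its kinetic energy is larger by $N/4R^2$. Therefore
$$E(N,\Phi+1)+E(N,\Phi-1)-2\mathcal E(\Phi)\le\frac N{2R^2}.\tag{7}$$
The right side tends to $\omega_c$. Together with Eq. (4), this proves Eq. (2).

To reach Eq. (3), I need two estimates on $\Psi$. Put $q_i=1+\sum_{j\ne i}v(\mathbf r_i,\mathbf r_j)$. The assumption on $v$ implies $\sum_k|\nabla_kq_i|\le Cq_i$. I claim that
$$\|q_1\Psi\|\le C,\qquad\|K_1\Psi\|\le C.\tag{8}$$

Let $H'$ be the Hamiltonian of electrons $2,\dots,N$, and set $A=K_1+H'-E(N-1,\Phi)$. On functions antisymmetric in those electrons, $K_1$ and $H'-E(N-1,\Phi)$ are commuting nonnegative operators. The Schrödinger equation reads
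$$A\Psi=[\lambda-U(\mathbf r_1)-q_1]\Psi,\qquad\lambda=1+\mathcal E(\Phi)-E(N-1,\Phi).$$
The plateau property gives $\lambda\le1+\mu_1$. Since $\langle A\rangle\ge0$, it follows that $\langle q_1\rangle\le C$ and $|\lambda|\le C$. Integration by parts gives
$$\mathrm{Re}\langle q_1\Psi,A\Psi\rangle=\langle\sqrt{q_1}\Psi,A\sqrt{q_1}\Psi\rangle-\tfrac12\sum_k\left\langle|\nabla_k\sqrt{q_1}|^2\right\rangle\ge-C\langle q_1\rangle.$$
The left side equals $\langle q_1(\lambda-U-q_1)\rangle$, so $\langle q_1^2\rangle\le C$. Finally, $\|K_1\Psi\|\le\|A\Psi\|\le C$, which proves Eq. (8).

The last term of Eq. (6) allows kinetic energy to be traded for potential energy. Let the anti-Hermitian operator
$$G=\begin{pmatrix}0&-b^\dagger\\ b&0\end{pmatrix}$$
act on $(\varphi_1,\varphi_2)$, and define
$$\Psi^\sigma_s=\exp\Big(s\sum_iG_i\Big)\Psi^\sigma.$$
These states are normalized and antisymmetric. I take
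$$s=-\sigma\tau,\qquad\tau=\frac{\alpha}{2\omega R},$$
with $\alpha$ a fixed real number. From here on, $C$ may depend on $\alpha$.

The change of kinetic energy can be computed exactly. Let $\psi$ be a normalized orbital of flux $\Phi$ with $K\psi=k\psi$, and put $a_\sigma^2=2k-\sigma\omega$. By Eq. (5), $\|b\psi\|=a_+$ and $\|b^\dagger\psi\|=a_-$. The orbitals $b\psi$ and $b^\dagger\psi$ have kinetic energy $k-\sigma\omega-1/2R^2$, with $\sigma=+1$ and $-1$, respectively. The two rotations are
$$e^{-\tau G}\begin{pmatrix}\psi\\0\end{pmatrix}=\begin{pmatrix}\cos(\tau a_+)\,\psi\\-\sin(\tau a_+)\,b\psi/a_+\end{pmatrix},\qquad e^{\tau G}\begin{pmatrix}0\\\psi\end{pmatrix}=\begin{pmatrix}-\sin(\tau a_-)\,b^\dagger\psi/a_-\\\cos(\tau a_-)\,\psi\end{pmatrix},$$
where the lower entry of the first vector is zero if $a_+=0$. Different values of $k$ do not mix in Eq. (6), and the energy of each changes by
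$$\varepsilon_\sigma(k)=\frac1{4R^2}-\frac{a_\sigma}{2R}\sin(2\tau a_\sigma)-\left(\sigma\omega+\frac1{2R^2}\right)\sin^2(\tau a_\sigma).$$
The inequalities $|\sin x-x|\le|x|^3/6$ and $|\sin^2x-x^2|\le x^4/3$ hold for all real $x$. They give, uniformly in $k$,
$$\varepsilon_+(k)+\varepsilon_-(k)=\frac1{2R^2}-\frac{4\tau k}R+2\omega^2\tau^2+O\!\left(\frac{(1+k)^2}{R^4}\right).$$
Now sum over the $N=2R^2\omega+1$ electrons, using Eq. (8) for the remainder. The two trial states together raise the kinetic energy by
$$\omega-4\alpha T+\alpha^2\omega+O(R^{-2}).\tag{9}$$

For the potential energy, let $F_\sigma(s)=\langle\Psi^\sigma_s,\mathcal V\Psi^\sigma_s\rangle$ and $D_iX=[X,G_i]$. The $D_i$ commute with one another, and each derivative in $s$ applies $\sum_iD_i$ to the operator being averaged. For a scalar function $f$,
$$[f,G]=\begin{pmatrix}0&(b^\dagger f)\\-(bf)&0\end{pmatrix},\qquad[[f,G],G]=\begin{pmatrix}\nabla^2f+Y&0\\0&\nabla^2f-Y\end{pmatrix},$$
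where $Y=(b^\dagger f)\,b-(bf)\,b^\dagger$. At $s=0$ all electrons occupy the same component. The averages of $D_i\mathcal V$, and of $D_iD_j\mathcal V$ with $i\ne j$, therefore vanish. The term $Y$ enters with opposite signs for the two values of $\sigma$. Hence
$$F_\sigma'(0)=0,\qquad F_+''(0)+F_-''(0)=2N\langle\nabla_1^2\mathcal V\rangle.\tag{10}$$

Because $\mathcal V$ contains at most two-body terms, the third derivative is
$$F_\sigma'''(s)=\sum_i\Big\langle D_i^3\mathcal V+3\sum_{j\ne i}D_i^2D_j\mathcal V\Big\rangle_s.$$
The first commutator is a multiplication operator, and each further $D_i$ adds at most one factor $b_i$ or $b_i^\dagger$. The operator in brackets is thus a polynomial of degree at most two in $b_i$ and $b_i^\dagger$. Its coefficients, written on the left, contain at most three derivatives of $U$ and $v$, so they are bounded by $Cq_i$. By Eq. (5), each monomial $P$ of degree at most two satisfies $\|P\varphi\|\le C\|(1+K)\varphi\|$. Consequently,
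$$|F_\sigma'''(s)|\le C\sum_i\|q_i\Psi_s^\sigma\|\,\|(1+K_i)\Psi_s^\sigma\|,$$
where $K_i$ now acts on each component separately.

Both norms remain bounded for $|s|\le|\tau|$. For the second, $K_i$ differs from $-G_i^2/2$ by a bounded operator, and $G_i^2$ commutes with the evolution in $s$. For the first,
$$\left|\frac d{ds}\langle q_i^2\rangle_s\right|\le C\Big\langle q_i\sum_k|\nabla_kq_i|\Big\rangle_s\le C\langle q_i^2\rangle_s.$$
The initial values are bounded by Eq. (8), so $|F'''_\sigma|\le CN$. Taylor's formula and Eq. (10) now show that the two trial states together change the potential energy by
$$N\tau^2\langle\nabla_1^2\mathcal V\rangle+O(N|\tau|^3)=\alpha^2J+O(R^{-1}).\tag{11}$$

By Eq. (8), $T$ and $J$ are bounded, so they converge along a subsequence that does not depend on $\alpha$. Inserting Eqs. (9) and (11) into Eq. (4) gives
$$\Delta_1\le\omega_c-4\alpha T+\alpha^2(\omega_c+J)\quad\text{for all real }\alpha.$$
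Since $\Delta_1\ge0$ and $T>0$, this forces $\omega_c+J>0$. The choice $\alpha=2T/(\omega_c+J)$ proves Eq. (3).

I now return to the ratio of Ref. [1]. Write $T=(\bar n+\frac12)\hbar\omega_c$, where $\bar n\ge0$ is the mean Landau level index. With $\Delta_2=\hbar\omega_c-\Delta_1$, Eq. (3) becomes
$$\frac{\Delta_1}{\Delta_2}\le\frac{1+J/\hbar\omega_c}{(1+2\bar n)^2}-1\le\frac J{\hbar\omega_c}.\tag{12}$$
In particular, the equal spacing $\Delta_1=\Delta_2$, which Ref. [1] associates with the spinless diagram, requires $J\ge[2(1+2\bar n)^2-1]\hbar\omega_c$.

In a clean liquid with pair correlation function $g(r)$,
$$J=\frac1{4\pi}\int g(r)\,\nabla^2v\;d^2r.$$
For a thin layer and a distant gate, the filled lowest level has $g=1-e^{-r^2/2l_B^2}$, which gives $J=J_0\approx0.63\,e^2/\epsilon l_B$. Evaluated in that state, Eq. (3) is exactly Dickmann's formula. To first order in $\kappa$ it equals the skyrmion gap of Ref. [5], so the coefficient of $J$ cannot be lowered. For comparison, a classical triangular lattice of the same density has $J\approx0.28\,e^2/\epsilon l_B$. The last member of Eq. (12) thus has the form $j\kappa$, with $j$ fixed by the exact pair function. The $B^{-1/2}$ law survives in this sense, as an upper bound.

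The separate estimate $\Delta_1\propto B^{1/2}$ does not survive. In GaAs, $\kappa\approx2.5/\sqrt{B[\mathrm T]}$. The exchange term $\sqrt{\pi/2}\,e^2/\epsilon l_B$ used in Ref. [1] exceeds the ceiling (2) below about 10 T. The skyrmion value $J_0$ exceeds it below about 2.5 T, that is, at densities under $6\times10^{10}\ \mathrm{cm^{-2}}$.

The factor $(1+2\bar n)^2$ in Eq. (12) is absent from Dickmann's formula, and it can change the trend. As an illustration only, suppose each electron moves in an isotropic harmonic well of frequency $\omega_0$, and put $x=\omega_0^2/\omega_c^2$. Then $J=x\hbar\omega_c$ and $1+2\bar n=(1+2x)/\sqrt{1+4x}$. The right side of Eq. (3) becomes $\hbar\omega_c\,x/[(1+x)(1+4x)]$, which tends to zero rather than to $\hbar\omega_c$ at large $x$. This suggests, but does not prove, that $\Delta_1/\Delta_2$ passes through a maximum as the density is lowered.

The results have several limits. They assume zero Zeeman energy, as does Ref. [7], and they are upper bounds only. Equation (2) allows the singularity of the bare Coulomb law, whereas Eq. (3) is proved for smooth $v$. I have not shown that $j$ stays below its filled-level value at all $\kappa$. Finally, $\Delta_1$ is the incompressibility gap rather than a mobility gap, and $\Delta_2$ is the quantity defined in Ref. [1] rather than the gap at $\nu=2$. The bounds therefore constrain the parameter that controls the diagrams of Ref. [1], but do not locate the triple point.

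One may ask what happens in silicon, where the $\nu=1$ gap is a valley gap. The proof needs only a degenerate doublet in which the state is fully polarized. If the bare valley splitting and valley-dependent interactions are neglected, the valley index can play this role. The real spin is then a spectator, and Eqs. (2) and (3) hold at any Zeeman energy. A valley gap proportional to $B^{1/2}$ therefore cannot persist to low fields. The measured gap is in fact close to linear in $B$ [11], although the bounds do not determine its slope.

---

[1] S. V. Kravchenko, arXiv:cond-mat/9604074 (1996).

[2] D. Shahar, D. C. Tsui, and J. E. Cunningham, Phys. Rev. B **52**, R14372 (1995).

[3] M. M. Fogler and B. I. Shklovskii, Phys. Rev. B **52**, 17366 (1995).

[4] S. Kivelson, D.-H. Lee, and S.-C. Zhang, Phys. Rev. B **46**, 2223 (1992).

[5] S. L. Sondhi, A. Karlhede, S. A. Kivelson, and E. H. Rezayi, Phys. Rev. B **47**, 16419 (1993).

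[6] V. Melik-Alaverdian, N. E. Bonesteel, and G. Ortiz, arXiv:cond-mat/9906226; I. Mihalek and H. A. Fertig, arXiv:cond-mat/0005451.

[7] S. Dickmann, Phys. Rev. B **65**, 195310 (2002), arXiv:cond-mat/0107272. That work builds on the local spin-rotation method of Iordanskii and co-workers.

[8] Y. Onishi and L. Fu, Phys. Rev. X **14**, 011052 (2024), arXiv:2306.00078.

[9] K. Moon *et al.*, Phys. Rev. B **51**, 5138 (1995); A. H. MacDonald, H. A. Fertig, and L. Brey, Phys. Rev. Lett. **76**, 2153 (1996).

[10] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[11] V. S. Khrapai, A. A. Shashkin, and V. T. Dolgopolov, Phys. Rev. B **67**, 113305 (2003), arXiv:cond-mat/0202505.
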